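\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathcal N}}
\newcommand\A{{\mathcal A}}
\newcommand\g{{\mathfrak g}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\codim{\operatorname{codim}}
\newcommand\sh{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title[Faithful representations of free nilpotent Lie algebras]{Minimal dimension of a faithful representation of a free nilpotent Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

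\begin{abstract}
Let $\N_k(r)$ be the free $k$-step nilpotent Lie algebra on $r$ generators over a field of characteristic 0, where $r,k\ge2$. We prove that the least dimension of a faithful $\N_k(r)$-module is asymptotic to $\frac{2r}{r-1}\sqrt{r^k/k}$ as $r+k\to\infty$, with no restriction on the relative size of $r$ and $k$. For fixed $k$ this is a conjecture of Cagliero and Rojas. For fixed $r$ the answer exceeds the bound given by Schur's theorem on commuting matrices by a constant factor.

The lower bound rests on a comparison, valid in every nilpotent module, between Lie and associative nilpotency. The upper bound rests on the construction of an asymptotically minimal set of words whose coefficients determine a Lie polynomial.

As an application, the same formula gives the least size of integer matrices in which the free nilpotent group of rank $r$ and class $k$ can be realized.
\end{abstract}

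\maketitle

\section{Introduction}\label{intro}

By Ado's theorem, a finite dimensional Lie algebra $\g$ over a field $\F$ of characteristic 0 has a faithful finite dimensional module. The least dimension $\mu(\g)$ of such a module has been computed for few families of nilpotent Lie algebras. The abelian case goes back to I. Schur \cite{Sc}, who proved that a space of commuting $d\times d$ matrices has dimension at most $d^2/4+1$. Interest in the general case grew out of a question of J. Milnor \cite{Mi} on affinely flat manifolds, which Y. Benoist \cite{Be} answered by finding a nilpotent $\g$ with $\mu(\g)>\dim\g+1$. General upper bounds and algorithms were given by D. Burde \cite{Bu} and by D. Burde, B. Eick and W. de Graaf \cite{BEG}. A general lower bound was given by L. Cagliero and N. Rojas \cite{CR1}. The parallel problem for nilpotent groups is studied in \cite{LO,GW}.

The basic test case is the free $k$-step nilpotent Lie algebra $\N_k(r)$ on $r$ generators. It has an invertible derivation, so $\mu(\N_k(r))\le\dim\N_k(r)+1$, a bound of order $r^k/k$. In their classification of the uniserial modules of a solvable extension of $\N_k(r)$, L. Cagliero, F. Levstein and F. Szechtman \cite{CLS} studied a family of Lie algebras generated by block superdiagonal matrices. They determined when cancellations make the nilpotency degree of such a Lie algebra smaller than the associative one. They also found which members of the family are free nilpotent, extending the case $k=2$ treated in \cite{CGS}. None of these free members has more than four steps.

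Cagliero and Rojas \cite{CR2} then allowed generic blocks and proved that $\mu(\N_2(r))=\lceil\sqrt{2r(r-1)}\,\rceil+2$ for $r\ge4$. Supported by computer experiments for $k=3,4$, they conjectured \cite[\S1.1]{CR2} that $\mu(\N_k(r))\sim2\sqrt{r^k/k}$ for every fixed $k$ as $r\to\infty$.

\medskip

Our main result, Theorem \ref{thm.main}, states that
\begin{equation}\label{eq.main}
\mu(\N_k(r))\sim\frac{2r}{r-1}\sqrt{\frac{r^k}{k}}\qquad\text{as }r+k\to\infty\quad(r,k\ge2).
\end{equation}
This contains the conjecture, and it covers every other way in which the Lie algebra can grow. For example, $\mu(\N_k(2))\sim4\sqrt{2^k/k}$, which is twice what Schur's theorem requires of the center.

The conjecture itself has a short proof (Proposition \ref{prop.large_r}). The difficult case is that of small $r$, where both inequalities in \eqref{eq.main} need new arguments. The constant is easy to guess. Suppose that the generators act by block superdiagonal matrices with blocks of sizes $d_0,\dots,d_k$. The center lies in the corner, so $d_0d_k$ is at least about $r^k/k$. Moreover, the useful part of a block is at most $r$ times larger than the next block towards the middle. The best one can hope for is therefore two geometric progressions of ratio $1/r$, both starting at $\sqrt{r^k/k}$.

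\medskip

In \S\ref{sec.lower} we show that no representation does better. An arbitrary module need not be graded, and its associative nilpotency degree may be much larger than $k$. The two progressions could then share their vectors. Proposition \ref{prop.konig} controls this phenomenon for all modules: long associative products can be removed by deleting rows and columns, and each deletion is paid for by vectors in the middle of the module. Together with a bound for the dimension of spaces of homomorphisms (Proposition \ref{prop.hom}), this gives a version of Schur's theorem for a fixed number of generators, in which $d^2/4$ is replaced by $(1-1/r)^2d^2/4$ (Theorem \ref{thm.lower}). For a different extension of Schur's theorem, to Lie nilpotent associative algebras, see \cite{SBWZ}.

In \S\ref{sec.upper} we show that the guess is attained. We need a set of about $r^k/k$ words whose coefficients determine a Lie polynomial of degree $k$. Membership in this set must ignore the letters near both ends of the word, and it must be decided by a small automaton. Lyndon words have the right cardinality but are constrained at both ends. Propositions \ref{prop.support} and \ref{prop.count} supply a set with the required properties, up to a negligible correction. For necklaces in place of Lie polynomials, the analogous objects are the minimal unavoidable sets of \cite{My,CHP}. The use of generic block matrices is taken from \cite{CR2}.

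Formula \eqref{eq.main} and its version for free nilpotent groups are deduced in \S\ref{sec.main}. Some open problems are listed in \S\ref{sec.questions}.

\section{Preliminaries and notation}\label{sec.prelim}

Throughout, $\F$ has characteristic 0, $r,k\ge2$, and
\[
\theta=1-1/r.
\]

\subsection{Words and Lie polynomials}
Let $\A=\{0,\dots,r-1\}$ and let $T=\bigoplus T_n$ be the free associative algebra on generators $x_c$, $c\in\A$. We identify monomials with words over $\A$. Put $V=T_1$ and $I=\bigoplus_{n\ge1}T_n$, and let $L=\bigoplus L_n\subset T$ be the free Lie algebra on $V$. Then $\N_k(r)=L/L_{>k}$ has center $L_k$. Every non-zero ideal of $\N_k(r)$ meets the center, so a representation is faithful if and only if it is injective on $L_k$. By Witt's formula, $N=\dim L_k$ satisfies $N\ge r^k/2k$ and
\[
N\sim r^k/k,\qquad \dim\N_k(r)\sim N/\theta\qquad\text{as }r+k\to\infty.
\]

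We write $|w|$ for the length of a word $w$ and $\tilde w$ for its reversal. Words are ordered lexicographically. The coefficient of $w$ in $z\in T$ is denoted by $(z,w)$, and this pairing is extended bilinearly. Let $\sh$ be the shuffle product. For a letter $c$ and words $u,v$, put $(cu)\prec v=c(u\sh v)$. Then
\begin{equation}\label{eq.zinbiel}
u\sh v=u\prec v+v\prec u\quad(u,v\text{ non-empty}),\qquad (u\prec v)\prec w=u\prec(v\sh w).
\end{equation}
We use three classical facts; see \cite[Theorems 3.1, 5.1 and 6.1]{Re}.
\begin{enumerate}[(S1)]
\item If $z\in L$ and $u,v$ are non-empty, then $(z,u\sh v)=0$.
\item The smallest word in the support of a non-zero $z\in L_k$ is a Lyndon word, that is, it is smaller than all its non-empty proper suffixes.
\item Every word factors as $w=l_1\cdots l_n$ with Lyndon words $l_1\ge\dots\ge l_n$, and $w$ is the largest word occurring in $l_1\sh\cdots\sh l_n$. Since all coefficients are non-negative, $w$ is also the largest word in $(l_1\cdots l_{j-1})\sh(l_j\cdots l_n)$ for each $j$.
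\end{enumerate}
For $b$ non-empty, the first identity in \eqref{eq.zinbiel} shows that the sum $\sum_{a=a'a''}(-1)^{|a'|}(\widetilde{a'}b)\sh a''$ telescopes to $b\prec a$. By (S1) we obtain the Kleiss--Kuijf relation \cite{KK}
\begin{equation}\label{eq.KK}
(z,\tilde ab)=(-1)^{|a|}(z,b\prec a),\qquad z\in L.
\end{equation}

\subsection{Block systems}
\begin{definition}
A \emph{system} of length $n$ and type $(d_0,\dots,d_n)$ is a family $X$ of matrices $X_c(j)\in M_{d_{j-1}\times d_j}$, where $c\in\A$ and $1\le j\le n$. Its \emph{dimension} is $d_0+\dots+d_n$. The sizes $d_1,\dots,d_{n-1}$ are called \emph{inner}. The \emph{corner map} of $X$ is the linear map
\[
\kappa:T_n\to M_{d_0\times d_n},\qquad \kappa(c_1\cdots c_n)=X_{c_1}(1)\cdots X_{c_n}(n).
\]
\end{definition}

These are the algebraic branching programs of \cite{Ni}. If $n=k$, the block superdiagonal matrices $E_c$ with blocks $X_c(1),\dots,X_c(k)$ define a representation of $\N_k(r)$. It is faithful exactly when $\kappa$ is injective on $L_k$.

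Given a non-empty $\Pi\subset\A^m$, we define a system $\Pi X$ of length $m+n$. Let $\Pi_j$ be the set of suffixes of length $j$ of words in $\Pi$. Add to the left of $X$ the blocks $\F^{\Pi_j}\otimes\F^{d_0}$, $1\le j\le m$. Let the letter $c$ send $e_u\otimes v$ to $e_{cu}\otimes v$ if $cu$ is again a suffix, and to 0 otherwise. The corner map of $\Pi X$ is
\[
\sum_{p\in\A^m}p\,z_p\mapsto(\kappa(z_p))_{p\in\Pi}.
\]
The system $X\Pi$ is defined symmetrically.

\begin{lemma}\label{lem.flat}
If $n\ge1$ and $1\le D\le r^n$, there is a system of length $n$ with injective corner map such that $d_0\le2D$, $d_n\le2r^n/D$, and the inner sizes add up to at most $2(d_0+d_n)/r$.
\end{lemma}
\begin{proof}
Choose $0\le j<n$ with $r^j\le D\le r^{j+1}$. Put $s=\lceil D/r^j\rceil$ and $s'=\lceil r/s\rceil\le2r/s$. Let $X$ consist of $r$ linearly independent $s\times s'$ matrices. Then $\A^jX\A^{n-1-j}$ has injective corner map and type $(sr^j,\dots,sr,s,s',s'r,\dots,s'r^{n-1-j})$.
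\end{proof}

\begin{lemma}\label{lem.compress}
Let $X$ be a system of length $n\ge2$ with $d_0,d_n\le D$. Let $Y\subset T_n$ be a subspace and $h$ a positive integer with $\dim\kappa(Y)\le h^2$. Put $t=\lceil4D/h\rceil$. Then there is a system of type $(h,td_1,\dots,td_{n-1},h)$ whose corner map has the same kernel on $Y$ as $\kappa$.
\end{lemma}
\begin{proof}
Take the direct sum of $t$ copies of $X$. Multiply its first matrices on the left by $P\in M_{h\times td_0}$ and its last matrices on the right by $Q\in M_{td_n\times h}$. We need $Py^{\oplus t}Q\ne0$ for all non-zero $y\in\kappa(Y)$.

We count dimensions over the algebraic closure. Let $y$ have rank $\rho\ge1$ and put $R=t\rho$. The pairs $(P,Q)$ for which $y^{\oplus t}Q$ has rank $s$ and $Py^{\oplus t}Q=0$ have codimension $(R-s)(h-s)+sh$. This is at least $h^2$ if $R\ge2h$. Otherwise it is at least $Rh-R^2/4\ge Rh/2\ge2D\rho$. On the other hand, the lines in $\kappa(Y)$ spanned by matrices of rank $\rho$ form a variety of dimension less than $\min\{h^2,2D\rho\}$. Hence the bad pairs lie in a proper closed set. Since $\F$ is infinite, there is a good pair over $\F$.
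\end{proof}

\section{The lower bound}\label{sec.lower}

In this section a \emph{module} is a finite dimensional left or right $T$-module annihilated by a power of $I$. Statements for left modules have evident analogues for right modules. The dual $M^*$ of a left module is a right module.

\subsection{Spaces of homomorphisms}
For a left module $Y$, set
\[
\nu(Y)=\dim Y-\tfrac1r\dim IY=\tfrac1r\dim\ker(V\otimes Y\to Y).
\]
The second expression shows that, for a submodule $Y'\subset Y$,
\begin{equation}\label{eq.nu1}
\nu(Y')\le\nu(Y)\le\nu(Y')+\dim Y/Y'.
\end{equation}
The first shows that $\nu(Y)\le\dim Y$ and $\nu(Y)=\theta\dim Y+\frac1r\dim Y/IY$. Given $m\ge1$, there is $0\le j<m$ with $\dim I^jY/I^{j+1}Y\le(\dim Y)/m$. For such $j$,
\begin{equation}\label{eq.nu2}
\nu(I^mY)\le\nu(I^jY)\le\theta\dim I^jY+(\dim Y)/m.
\end{equation}

For a right module $X$ and a left module $Y$, let
\[
\Inv(X,Y)=\{\phi\in X\otimes Y:\phi x_c=x_c\phi\text{ for all }c\},
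\]
where $\phi x_c$ denotes the action on the first factor and $x_c\phi$ the action on the second. Thus $\Inv(M^*,M)=\operatorname{End}_T(M)$.

\begin{prop}\label{prop.hom}
$\dim\Inv(X,Y)\le\nu(X)\nu(Y)$.
\end{prop}
\begin{proof}
We degenerate to tree modules and then count maps in the manner of \cite{CB}. We use twice that the kernel of a filtered linear map is no larger than the kernel of its associated graded map.

Passing to the graded modules of the $I$-adic filtrations preserves $\nu$ and does not decrease $\dim\Inv$. So assume that $X$ and $Y$ are graded and generated in degree 0. Then $\Inv(X,Y)$ is the sum of its parts $\Inv_n\subset\bigoplus_{i+j=n}X_i\otimes Y_j$.

Choose bases $(g'_\iota)$ of $X_0$ and $(g_\iota)$ of $Y_0$, indexed by integers. Fix $n$, and give the monomials $g'_\iota x_{c_1}\cdots x_{c_i}$ and $x_{c_j}\cdots x_{c_1}g_\iota$ the respective weights
\[
r^n\Big(\epsilon\iota+\sum_{h=1}^ic_hr^{-h}\Big)\qquad\text{and}\qquad\epsilon\iota+\sum_{h=1}^jc_hr^{h-1}.
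\]
Here $\epsilon>0$ is independent of $n$ and so small that, in each non-zero $X_i$ or $Y_j$, distinct monomials have distinct weights. Call a monomial \emph{standard} if it is not a linear combination of monomials of the same degree and smaller weight. This notion does not depend on $n$.

Filter each $X_i$ and $Y_j$ by weight. The associated graded modules $X^\circ,Y^\circ$ have the standard monomials as bases. On them, $x_c$ appends the letter $c$ if the result is standard, and gives 0 otherwise. Deleting the last applied letter of a standard monomial leaves a standard monomial. The bases are therefore rooted forests, in which each vertex has at most one $c$-child for each $c$. The roots are the chosen generators, so $\nu(X^\circ)=\nu(X)$ and $\nu(Y^\circ)=\nu(Y)$.

If $i+j=n+1$, both contributions to the $X_i\otimes Y_j$ component of $\phi x_c-x_c\phi$ shift the filtration by the same amount, namely $cr^{j-1}$. Hence $\dim\Inv_n(X,Y)\le\dim\Inv_n(X^\circ,Y^\circ)$ for all $n$, and we may assume $X=X^\circ$, $Y=Y^\circ$.

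Let $\phi=\sum\phi(u,w)\,u\otimes w\in\Inv(X,Y)$. Suppose that $\phi(u,w)\ne0$ and that $u$ has a $c$-child $u'$. Comparing coefficients of $u'\otimes w$, we see that $w$ is the $c$-child of a vertex $w'$ and that $\phi(u',w')=\phi(u,w)$. In particular $u$ has only one child. The same holds with the two forests interchanged.

For a leaf $\lambda$, let $h_\lambda$ be the number of consecutive ancestors of $\lambda$, starting from its parent, that have a single child. By the previous paragraph, $\phi$ is determined by its values $\phi(\lambda,w)$ with $\lambda$ a leaf. Such a value vanishes unless $w$ is the $h$-th ancestor of a leaf $\lambda'$, with $0\le h\le\min\{h_\lambda,h_{\lambda'}\}$. Therefore
\[
\dim\Inv(X,Y)\le\sum_{\lambda,\lambda'}\big(1+\min\{h_\lambda,h_{\lambda'}\}\big)\le\sum_\lambda\Big(1+\frac{h_\lambda}2\Big)\sum_{\lambda'}\Big(1+\frac{h_{\lambda'}}2\Big).
\]
Finally, a vertex with $s$ children contributes $1-s/r\ge0$ to $\nu$, and $1-1/r\ge1/2$. So the last two sums are at most $\nu(X)$ and $\nu(Y)$.
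\end{proof}

\subsection{Lie nilpotency and associative nilpotency}\label{subsec.konig}
Let $M$ be a left module annihilated by $L_{>k}$, and let $m\ge1$ satisfy $5m\le k$. Put
\[
H=(M^*I^m)^\perp=\{v\in M:I^mv=0\},\qquad H'=(I^mM)^\perp\subset M^*.
\]
For subspaces $Y\subset M$ and $X\subset M^*$, write $\delta(Y)=\dim(Y+H)/H$ and $\delta(X)=\dim(X+H')/H'$. The number
\[
o=\delta(I^mM)=\delta(M^*I^m)
\]
is the rank of the pairing between $M^*I^m$ and $I^mM$. It measures the part of $M$ that is far from both the top and the socle. Let $\mathcal R$ be the ideal of $T$ generated by $L_{\ge3m}$, and put $J=\mathcal R\cap I^{k-2m}$.

\begin{prop}\label{prop.konig}
For every $\tau>0$ there are submodules $A\subset M$ and $B\subset M^*$ such that $\langle B,(\mathcal R\cap I^{k+m})A\rangle=0$ and such that $o_1=\delta(JA)$ and $o_2=\delta(BJ)$ satisfy
\[
\codim A\le\tau(o-o_1),\qquad\codim B\le\tau^{-1}(o-o_2),\qquad o_1+o_2\le o.
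\]
\end{prop}
\begin{proof}
Let $y_1,\dots,y_s$ be a homogeneous basis of $L_{3m}\oplus\dots\oplus L_k$, listed by non-increasing degree. Put $h_i=k+m-\deg y_i$, so that $m=h_1\le\dots\le h_s=k-2m$. Starting with $A=M$ and $B=M^*$, we shrink $A$ and $B$ in $s$ steps so that, after step $i$:
\begin{enumerate}[(a)]
\item $\langle B,uy_ju'A\rangle=0$ for all $j\le i$ and all words $u,u'$ with $|u|+|u'|\ge h_j$;
\item $\codim A\le\tau\big(o-\delta(I^{h_i}A)\big)$ and $\codim B\le\tau^{-1}\big(o-\delta(BI^{h_i})\big)$.
\end{enumerate}
Since $\delta(I^hA)$ and $\delta(BI^h)$ do not increase with $h$, the inequalities (b) already hold just before step $i$.

Write $y=y_i$ and $h=h_i$. Each $[x_c,y]$ either annihilates $M$ or is a combination of earlier $y_j$ with $h_j=h-1$. By (a) for the earlier steps, $y$ can be moved past one letter at a time, which gives
\[
\langle\xi,uyu'v\rangle=\langle\xi,uu'yv\rangle=\langle\xi,yuu'v\rangle\qquad(\xi\in B,\ v\in A,\ |u|+|u'|\ge h).
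\]
It follows that
\begin{align*}
A'&=\{v\in A:\langle BI^h,yv\rangle=0\}=\{v\in A:\langle By,I^hv\rangle=0\},\\
B'&=\{\xi\in B:\langle\xi y,I^hA\rangle=0\}=\{\xi\in B:\langle\xi I^h,yA\rangle=0\}
\end{align*}
are submodules, and that (a) holds for $j=i$ once we replace either $A$ by $A'$ or $B$ by $B'$.

Let $\alpha=\dim A/A'$ and $\beta=\dim B/B'$. The pairing of $By$ with $I^hA$ has rank $\beta$. Moreover $By$ annihilates $I^hA'$, and it annihilates $H$ because $y\in I^m$. Thus
\[
\delta(I^hA')\le\delta(I^hA)-\beta,\qquad\text{and likewise}\qquad\delta(B'I^h)\le\delta(BI^h)-\alpha.
\]
If $\alpha\le\tau\beta$, replace $A$ by $A'$. Otherwise replace $B$ by $B'$. In both cases (b) is preserved.

After the last step, (a) says that $\langle B,(\mathcal R\cap I^{k+m})A\rangle=0$. Since $J\subset I^{h_s}$, (b) gives the first two inequalities. Finally $J^2\subset\mathcal R\cap I^{k+m}$, so the subspaces $BJ\subset M^*I^m$ and $JA\subset I^mM$ are orthogonal. Hence $o_1+o_2\le o$.
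\end{proof}

\subsection{An inequality}
The following elementary statement will be used to combine the last two propositions.

\begin{lemma}\label{lem.num}
Let $a,b>0$, $0\le a_1\le a$, $0\le b_1\le b$, $e,e'\ge0$ and $\omega\ge\max\{a_1+b_1,\,e+b_1,\,e'+a_1\}$. Put $a_2=a-a_1$, $b_2=b-b_1$ and
\[
\alpha=\frac12\sqrt{\frac{a+e}{b}}\,(\omega-e-b_1),\qquad\beta=\frac12\sqrt{\frac{b+e'}{a}}\,(\omega-e'-a_1).
\]
Then one of the four numbers
\begin{equation}\label{eq.four}
ab,\qquad ab_1+\alpha b_2,\qquad a_1b+\beta a_2,\qquad a_1b_1+\alpha b_2+\beta a_2
\end{equation}
is at most $K=(a+b+\omega)^2/16$.
\end{lemma}
\begin{proof}
By homogeneity and symmetry, assume $ab=1$ and $a\ge b$. Put $s=a+b\ge2$. We may assume $K<1$, so that $\omega<2$. Note that $K\ge s\omega/4\ge\omega/2$. With $x=a_1/a$ and $y=b_1/b$, the second and third numbers are the convex quadratics
\begin{align*}
F_1(y)&=y+\tfrac12\sqrt{1+e/a}\,(\omega-e-by)(1-y),\\
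F_2(x)&=x+\tfrac12\sqrt{1+e'/b}\,(\omega-e'-ax)(1-x).
\end{align*}
We have $F_1(0)=\frac12\sqrt{(a+e)b}\,(\omega-e)\le\frac14(a+e+b)(\omega-e)\le K$, and similarly $F_2(0)\le K$.

Suppose $a\ge2$. Then $0\le x\le x_1=(\omega-e')/a$ and $F_2(x_1)=x_1\le\omega/2\le K$. By convexity $F_2(x)\le K$.

Suppose now $a<2$. The numbers $x^*=\omega(2-b)/3$ and $y^*=\omega(2-a)/3$ lie in $[0,1]$ and satisfy
\[
\omega-by^*=2x^*\le2a,\qquad\omega-ax^*=2y^*\le2b.
\]
Put $\Gamma=x^*+y^*-x^*y^*=\frac\omega3(4-s)-\frac{\omega^2}9(5-2s)$. Since $\omega<2$,
\[
K-\Gamma\ge\Big(\frac12-\frac{5\omega}{12}\Big)^2+(s-2)\Big(\frac{2+\omega}8+\frac\omega3-\frac{2\omega^2}9\Big)\ge0.
\]
From $\sqrt{1+e/a}\le1+e/(2a)$ we get
\begin{equation}\label{eq.U}
\sqrt{1+e/a}\,(U-e)\le U\qquad\text{for }0\le U\le2a,
\end{equation}
and the same holds with $e',b$ in place of $e,a$. Hence $F_1(y^*)\le\Gamma$ and $F_2(x^*)\le\Gamma$. By convexity we are done if $y\le y^*$ or $x\le x^*$.

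If $x>x^*$ and $y>y^*$, then \eqref{eq.U} bounds the fourth number by
\[
G(x,y)=xy+\tfrac12(\omega-by)(1-y)+\tfrac12(\omega-ax)(1-x).
\]
The function $G$ is convex because $ab=1$. Since $ax+by\le\omega$, the point $(x,y)$ lies on a segment from $(x^*,y^*)$ to a point $(x',y')$ with $x',y'\ge0$ and $ax'+by'=\omega$. At the two ends, $G(x^*,y^*)=\Gamma\le K$ and $G(x',y')=\omega/2-(s/2-1)x'y'\le K$.
\end{proof}

\subsection{The image of the center}
We can now prove the version of Schur's theorem announced in the introduction.

\begin{theorem}\label{thm.lower}
For every $r\ge2$ and $m\ge1$ there is a constant $C$ such that, for all $k\ge5m$ and every representation $\rho:\N_k(r)\to\gl(d)$,
\[
\dim\rho(L_k)\le\Big(\frac{\theta^2}4+\frac3m\Big)d^2+Ck^C.
\]
\end{theorem}
\begin{proof}
We may assume that $\F$ is algebraically closed. The representation space $M$ is then a direct sum of generalized weight spaces. Twisting each of them by a character does not alter $\rho$ on $L_k$. So we may assume that $\N_k(r)$ acts by nilpotent operators, and $M$ is a module as in \S\ref{subsec.konig}, whose notation we keep. Put $\epsilon=d/m$.

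\medskip\noindent
\textsl{Step 1. Reduction to a subspace $Z$.}
The algebra $T/\mathcal R$ is the enveloping algebra of the finite dimensional Lie algebra $L/L_{\ge3m}$, so it has polynomial growth. Hence $Z'=\rho(L_k\cap I^mJI^m)$ has codimension at most $r^{2m}\dim(T/\mathcal R)_{k-2m}\le Ck^C$ in $\rho(L_k)$.

The elements of $Z'$ are endomorphisms of the module $M$. For some $j<m$ the module $I^jM$ has at most $\epsilon$ generators, so $\dim\operatorname{Hom}_T(I^jM,M)\le\epsilon d$. Thus
\[
Z=\{z\in Z':zI^mM=0\}
\]
has codimension at most $\epsilon d$ in $Z'$. It suffices to prove that $\dim Z\le\theta^2d^2/4+2\epsilon d$.

We have $Z\subset\Inv(P,Q)$, where $P=M^*I^m\cap H'$ and $Q=I^mM\cap H$. Put $p=\dim P$ and $q=\dim Q$. We may assume $p,q>0$. Since $q+o=\dim I^mM$ and $p\le\dim H'$,
\begin{equation}\label{eq.pqo}
p+q+o\le d.
\end{equation}

\medskip\noindent
\textsl{Step 2. Four bounds for $\dim Z$.}
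Apply Proposition \ref{prop.konig} with $\tau=\sqrt{p/q}$. Choose $j<m$ as in \eqref{eq.nu2} for the module $JA$, and $j'<m$ likewise for $BJ$. Define
\[
Q_1=I^jJA\cap H,\qquad P_1=BJI^{j'}\cap H',\qquad P'=P\cap A^\perp I^m,\qquad Q'=Q\cap I^mB^\perp.
\]
Let $q_1=\dim Q_1$ and $p_1=\dim P_1$, and put
\begin{align*}
b_1&=\min\{q_1,\theta(q_1+o_1)\},&b_2&=q-q_1,&b&=b_1+b_2,&\alpha_0&=\theta\tau(o-o_1),\\
a_1&=\min\{p_1,\theta(p_1+o_2)\},&a_2&=p-p_1,&a&=a_1+a_2,&\beta_0&=\theta\tau^{-1}(o-o_2).
\end{align*}
Since $\dim I^jJA\le q_1+o_1$, formulas \eqref{eq.nu1} and \eqref{eq.nu2} give
\[
\nu(Q_1)\le b_1+\epsilon,\qquad\nu(Q)\le b+\epsilon,\qquad\nu(P')\le\alpha_0+\epsilon.
\]
Symmetrically, $\nu(P_1)\le a_1+\epsilon$, $\nu(P)\le a+\epsilon$ and $\nu(Q')\le\beta_0+\epsilon$.

Let $z\in Z$. If $v\in(A^\perp I^m)^\perp$, that is, $I^mv\subset A$, then $zv\in I^mJA\cap H\subset Q_1$. Therefore the image of $Z$ in $P\otimes(Q/Q_1)$ lies in $\Inv(P',Q/Q_1)$. Likewise, its image in $(P/P_1)\otimes Q$ lies in $\Inv(P/P_1,Q')$. The kernels of these two projections lie in $\Inv(P,Q_1)$ and $\Inv(P_1,Q)$, and their intersection lies in $\Inv(P_1,Q_1)$.

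We apply Proposition \ref{prop.hom} using neither projection, one of them, or both. As $a+b\le d$ and $\epsilon\le d$, we obtain $\dim Z\le\zeta+2\epsilon d$, where
\[
\zeta=\min\{ab,\ ab_1+\alpha_0b_2,\ a_1b+\beta_0a_2,\ a_1b_1+\alpha_0b_2+\beta_0a_2\}.
\]

\medskip\noindent
\textsl{Step 3. The bound for $\zeta$.}
Note that $0<a\le p$ and $0<b\le q$. Put
\[
e=(r-1)(p-a),\qquad e'=(r-1)(q-b),\qquad\omega=(r-1)o+e+e'.
\]
Since $q_1=b_1+(q-b)$, the inequality $b_1\le\theta(q_1+o_1)$ reads $b_1\le e'+(r-1)o_1$. Similarly $a_1\le e+(r-1)o_2$. Together with $o_1+o_2\le o$, these give
\[
a_1+b_1\le\omega,\qquad0\le(r-1)(o-o_1)\le\omega-e-b_1,\qquad0\le(r-1)(o-o_2)\le\omega-e'-a_1.
\]
So Lemma \ref{lem.num} applies. As $p\le a+e$, $q\ge b$ and $r\ge2$,
\[
\alpha_0=\frac1r\sqrt{\frac pq}\,(r-1)(o-o_1)\le\alpha,
\]
and in the same way $\beta_0\le\beta$. Hence $4\sqrt\zeta\le a+b+\omega$. Also $2\sqrt\zeta\le a+b$, because $\zeta\le ab$. By \eqref{eq.pqo},
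\[
d\ge a+b+\frac\omega{r-1}=\frac{(a+b+\omega)+(r-2)(a+b)}{r-1}\ge\frac{2r}{r-1}\sqrt\zeta.
\]
Thus $\zeta\le\theta^2d^2/4$, as required.
\end{proof}

\section{The upper bound}\label{sec.upper}

\subsection{Many generators}
When $r$ is large compared with $k$, the lemmas of \S\ref{sec.prelim} are enough.

\begin{prop}\label{prop.large_r}
There is a faithful representation of $\N_k(r)$ given by a system with $d_0=d_k=\lceil\sqrt N\,\rceil$ whose inner sizes add up to $O(\sqrt k\,r^{k/2-1})$. The implied constant is absolute.
\end{prop}
\begin{proof}
Lemma \ref{lem.flat} gives a system of length $k$ with injective corner map, with $d_0,d_k\le2r^{k/2}$, and with inner sizes adding up to at most $8r^{k/2-1}$. Apply Lemma \ref{lem.compress} with $Y=L_k$ and $h=\lceil\sqrt N\,\rceil$. Since $N\ge r^k/2k$, we have $t=O(\sqrt k)$.
\end{proof}

Faithfulness is an open condition, so a generic system of this type is faithful, as predicted in \cite{CR2}.

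\subsection{Small words}
For a word $w=w_1\cdots w_n$ put
\[
[w]=\sum_jw_jr^{-j},\qquad\overline w=[w]+r^{-n}.
\]
We say that $w$ is \emph{$t$-small} if $\overline w\le t$. A word with a $t$-small prefix is $t$-small. Inserting zeros, or passing to a smaller word of the same length, does not increase $\overline w$. If $w$ has a non-zero letter, then $r^{-n}\le[w]$.

Among the words of a given length, the proportion of $t$-small ones is at most $t$. Suppose that $t\le1$ is a multiple of $r^{-\ell}$ and that $n\ge\ell$. Then this proportion equals $t$, and whether $w$ is $t$-small depends only on its first $\ell$ letters.

\begin{lemma}\label{lem.small}
\begin{enumerate}[(1)]
\item If $u$ is non-empty and $w$ occurs in $u\prec v$, then
\[
\overline w\le\max\{[u],[v]/r\}+[u][v]+r^{-|u|-|v|}.
\]
\item A Lyndon word with a $t$-small non-empty suffix is $t$-small.
\item If $w$ has a $t$-small non-empty proper suffix, then $w=uy$ with $u,y$ non-empty, $y$ $t$-small, and $w$ the largest word occurring in $u\prec y$.
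\end{enumerate}
\end{lemma}
\begin{proof}
(1) The letters of $u$ contribute at most $[u]$ to $[w]$, and those of $v$ at most $[v]/r$. Suppose that the first non-zero letter of $w$ is the $j$-th letter of $u$. Then every non-zero letter of $v$ is delayed by at least $j$ places, so $v$ contributes at most $r^{-j}[v]\le[u][v]$. If the first non-zero letter comes from $v$, then $u$ contributes at most $[u][v]$ for the same reason.

(2) Let $l'$ be a non-empty proper suffix of a Lyndon word $l$. Then $l<l'$ and $l'$ is shorter, so the two words differ at a position of $l'$. Hence $\overline l\le[l']$.

(3) Write $w=c\,l_1\cdots l_n$, where $c$ is a letter and $l_1\ge\dots\ge l_n$ are Lyndon words. Let the given suffix start within $l_j$, and put $y=l_j\cdots l_n$. Either $y$ is the given suffix, or it is $t$-small by the inequality $\overline l\le[l']$ just proved. The last assertion follows from (S3).
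\end{proof}

\subsection{The support of a Lie polynomial}\label{subsec.support}
For the rest of \S\ref{sec.upper} we assume that $r\le k^2$ and that $k$ is large. All estimates are for $k\to\infty$, uniformly in $r$.

Let $\ell$ be the least integer with $r^\ell\ge k^3$. Then $r^\ell\le k^5$ and $\ell=O(\log k)$. Put $m=3\ell$. Choose a multiple $\eta$ of $r^{-\ell}$ and an even multiple $\sigma$ of $\eta$ with
\[
\eta\sim k^{-1.7},\qquad\sigma\sim k^{-0.9}.
\]
In particular $2\sigma^2\le\eta$. By a \emph{window} of a word we mean a factor of length $\ell$.

We define some subsets of $\A^k$. Let $\Sigma^0$ consist of the words with no $\frac\sigma2$-small window within positions $m+1,\dots,k-m$. Next let $6\ell\le i\le k-6\ell$, and let $s$ be a multiple of $\eta$ with $0\le s<\sigma$. Write $w\in\A^k$ as $w=\tilde ab$ with $|a|=i$. Let $\Sigma'_{i,s}$ consist of the words with $\overline a,\overline b\in(s,s+3\eta]$. For $s>0$, let $\Sigma''_{i,s}$ consist of the words satisfying:
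\begin{enumerate}[(W1)]
\item $s+\eta<\overline b\le s+2\eta$.
\item $a$ is $s$-small, but the word obtained by deleting its first letter is not.
\item No window within positions $m+1,\dots,i-\ell-1$ is $s$-small when read backwards, and no window within positions $i+\ell+1,\dots,k-m-\ell-1$ is $s$-small.
\item Some letter in positions $k-m-\ell,\dots,k-m-1$ is non-zero, and the first such letter is followed by a non-zero letter.
\end{enumerate}
Let $\Sigma$ be the union of all the sets $\Sigma^0$, $\Sigma'_{i,s}$, $\Sigma''_{i,s}$. None of the defining conditions involves the first $m$ or the last $m$ letters.

Finally, let $\Pi\subset\A^{7\ell}$ consist of the words $\tilde ab$ with $1\le|a|\le6\ell$ and $a,b$ both $\sigma$-small.

\begin{prop}\label{prop.support}
The support of every non-zero $z\in L_k$ meets $\Sigma\cup\Pi\A^{k-7\ell}$.
\end{prop}
\begin{proof}
For non-empty words $a,b$ with $|a|+|b|=k$, put $f(a,b)=(z,a\prec b)$, and extend $f$ bilinearly. By (S1), \eqref{eq.zinbiel} and \eqref{eq.KK},
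\begin{gather}
f(a,b)=-f(b,a)=\pm(z,\tilde ab),\label{eq.f0}\\
f(u\prec y,b)=f(u\prec b,y),\label{eq.f1}\\
f(a,u\prec y)=f(a\prec u,y)-f(a,y\prec u).\label{eq.f2}
\end{gather}
Say that $z$ is \emph{$t$-null} if $f(a,b)=0$ whenever $a$ and $b$ are both $t$-small.

\medskip\noindent
\textsl{Step 1. If $z$ is $\sigma$-null, its smallest word $w$ lies in $\Sigma^0$.}
Suppose not. Then $w$ has a $\frac\sigma2$-small suffix starting after position $m$. By (S2) and Lemma \ref{lem.small}(2), $w$ is $\frac\sigma2$-small. Write $w=0^iw'$, with $i$ maximal such that $w'$ is $\frac\sigma2$-small. Since $z$ is $\sigma$-null, \eqref{eq.f0} shows that $w$ does not begin with $0^{2\ell}$, so $i<m$.

By Lemma \ref{lem.small}(3), $w'=uy$, where $y$ is $\frac\sigma2$-small and $w'$ is the largest word in $u\prec y$. By the maximality of $i$, the word $u$ has a non-zero letter, whence $\overline u\le2[u]\le\sigma$. The minimality of $w$, \eqref{eq.KK} and \eqref{eq.zinbiel} give
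\[
0\ne\big(z,0^i(u\prec y)\big)=\pm\big(z,(u\prec y)\prec0^i\big)=\pm f(u\prec0^i,y).
\]
But $y$ and all the words in $u\prec0^i$ are $\sigma$-small, a contradiction.

\medskip\noindent
\textsl{Step 2. Choice of an extremal pair.}
From now on we assume that $z$ is not $\sigma$-null and that its support misses $\Pi\A^{k-7\ell}$. By \eqref{eq.f0}, any $\sigma$-small $a,b$ with $f(a,b)\ne0$ then satisfy $|a|,|b|>6\ell$.

Let $t\ge0$ be the largest multiple of $\eta$ for which $z$ is $t$-null. Thus $t+\eta\le\sigma$, and $f(a,b)\ne0$ for some $(t+\eta)$-small $a,b$. If $t\le2\eta$, then $\tilde ab\in\Sigma'_{|a|,0}$ and we are done. So let $t\ge3\eta$, put $s=t-\eta$, and consider
\[
\mathcal F=\{(a,b):f(a,b)\ne0,\ \overline a\le s,\ \overline b\le t+\eta\}.
\]
If $\mathcal F$ is empty, the antisymmetry of $f$ forces the pair found above to satisfy $\overline a,\overline b>s$. Then $\tilde ab\in\Sigma'_{|a|,s}$ and we are done again.

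Otherwise choose $(a,b)\in\mathcal F$ by first making $|a|$ as large as possible, then $a$ as small as possible, and then $b$ as small as possible. Since $z$ is $t$-null, $\overline b>t$. This is (W1).

\medskip\noindent
\textsl{Step 3. No non-empty proper suffix of $a$ or $b$ is $s$-small.}
We will use that $(t+\eta)/r\le s$ and $s+2\sigma^2\le t$.

Suppose that $a$ has such a suffix, and write $a=uy$ as in Lemma \ref{lem.small}(3). The minimality of $a$ gives $f(u\prec y,b)\ne0$. We claim that all the words in $u\prec b$ are $t$-small. If $u$ consists of zeros, they are $(\overline b/r)$-small. Otherwise $r^{-|u|}\le[u]\le s$, and Lemma \ref{lem.small}(1) shows that they are $(s+2\sigma^2)$-small. Hence $f(u\prec b,y)=0$, contrary to \eqref{eq.f1}.

Suppose that $b$ has such a suffix, and write $b=uy$ in the same way. The minimality of $b$ gives $f(a,u\prec y)\ne0$. Since $\overline b>\overline y$, the word $u$ has a non-zero letter, so $r^{-|u|}\le[u]\le t+\eta$. By Lemma \ref{lem.small}(1), all the words in $a\prec u$ and in $y\prec u$ are $(s+2\sigma^2)$-small. Hence both terms on the right of \eqref{eq.f2} vanish, a contradiction.

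It follows that $w=\tilde ab$ satisfies (W2) and (W3). It also follows that $w$ has a non-zero letter in positions $k-m-\ell,\dots,k-m-1$.

\medskip\noindent
\textsl{Step 4. Condition {\rm(W4)}.}
Let $\tilde ax$ be the prefix of $w$ that ends at the first of these non-zero letters. Note that $|x|\ge\ell$. For a word $q'$ of length $|b|-|x|-1$, expand the relation $(z,0\sh\tilde axq')=0$ according to where the letter 0 is inserted.

If it is inserted before the first letter of $x$, we get a word $\widetilde{a^+}xq'$ with $|a^+|=|a|+1$, $\overline{a^+}\le s$ and $\overline{xq'}\le t+\eta$. Its coefficient vanishes by the maximality of $|a|$. If it is inserted between two letters of $x$, we get $\tilde ab'$ with $b'<b$, because $x$ ends in a non-zero letter. This coefficient vanishes by the minimality of $b$. Therefore
\begin{equation}\label{eq.gauge}
\big(z,\tilde ax(0\sh q')\big)=0\qquad\text{for all }q'.
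\end{equation}

Among the words $q$ with $(z,\tilde axq)\ne0$, choose one with the least number $j$ of initial zeros. If $j>0$, write $q=0q'$. Then $0\sh q'$ is the sum of $jq$ and of words with $j-1$ initial zeros, which contradicts \eqref{eq.gauge}. So $j=0$, and $\tilde axq$ satisfies (W4). It agrees with $w$ in all the positions involved in (W1)--(W3). Hence $\tilde axq\in\Sigma''_{|a|,s}$.
\end{proof}

\begin{prop}\label{prop.count}
$|\Sigma|\le(1+o(1))\,r^k/k$ and $|\Pi|\le6\ell\sigma^2r^{7\ell}$.
\end{prop}
\begin{proof}
The second bound is clear. For the first, we compute probabilities for a uniformly random word.

Let $0<s\le\sigma$ be a multiple of $\eta$, and let $\lambda=\lceil\sqrt k\,\rceil$. Take a random word of length $\lambda$ and prolong it to an infinite random word. Let $\xi_j\in[0,1]$ be the number whose base $r$ digits are the letters from position $j$ on. For $j\le\lambda-\ell$, the event $E_j=\{s/r\le\xi_j<s\}$ has probability $\theta s$, and it implies that the window starting at $j$ is $s$-small.

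If $E_j$ and $E_{j+g}$ both occur, with $g\ge1$, then $r^g\xi_j$ lies in $[s,r^gs)$ and has fractional part less than $s$. Its integer part is then a positive integer less than $r^gs$, so $\Pr(E_j\cap E_{j+g})\le s^2$. By the Bonferroni inequality, our word has an $s$-small window with probability at least
\[
(\lambda-\ell)\theta s-\lambda^2s^2=(1-o(1))\lambda\theta s.
\]

The positions involved in (W3) contain $(1-o(1))k/\lambda$ disjoint intervals of length $\lambda$. Hence (W3) has probability at most $\exp(-\gamma s)$, where $\gamma=(1-o(1))k\theta$ is independent of $i$ and $s$. In the same way, $\Sigma^0$ has probability at most $\exp(-\gamma\sigma/2)=o(1/k)$.

Condition (W1) has probability $\eta$. Condition (W2) has probability at most $\theta s$, since it forces the number whose digits are the letters of $a$ into $[s/r,s)$. Condition (W4) has probability at most $\theta$. The four conditions involve disjoint sets of positions. So the union of the $\Sigma''_{i,s}$ has probability at most
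\[
k\theta^2\eta^2\sum_{j\ge1}j\exp(-\gamma\eta j)=\frac{k\theta^2\eta^2}{4\sinh^2(\gamma\eta/2)}\le\frac{k\theta^2}{\gamma^2}=\frac{1+o(1)}k.
\]
Finally, the union of the $\Sigma'_{i,s}$ has probability at most $k(\sigma/\eta)(3\eta)^2=O(k^{-1.6})$.
\end{proof}

\subsection{The representation}
It remains to read the coefficients of these words with small matrices.

\begin{theorem}\label{thm.upper}
As $r+k\to\infty$, the Lie algebra $\N_k(r)$ has a faithful representation given by a system of length $k$ and dimension at most $(1+o(1))\frac2\theta\sqrt{r^k/k}$.
\end{theorem}
\begin{proof}
For $r>k^2$ this follows from Proposition \ref{prop.large_r}. So assume $r\le k^2$ and keep the notation of \S\ref{subsec.support}. Put $n=k-2m$ and write $\Sigma=\A^m\Omega\A^m$ with $\Omega\subset\A^n$.

The set $\Omega$ is a union of at most $k^2$ sets, each defined by a conjunction of conditions on at most $\ell+1$ consecutive letters. The indicator function of such a set is the corner map of a system with $d_0=d_n=1$ and inner sizes at most $r^\ell$: index each inner block by the last $\ell$ letters read, and use only the transitions that violate no condition. Adding these indicator functions, we obtain a system $G$ with $d_0=d_n=1$ and inner sizes at most $k^7$. Its corner map $g$ is non-zero on a word exactly when the word lies in $\Omega$.

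Let $X$ be given by Lemma \ref{lem.flat} for length $n$ and $D=r^{n/2}$, and let $\kappa$ be its corner map. The system $X_c(j)\otimes G_c(j)$ sends a word $w$ to $g(w)\kappa(w)$. The kernel of this map is spanned by the words outside $\Omega$, so its image has dimension $|\Omega|$. Apply Lemma \ref{lem.compress} with $Y=T_n$ and
\[
h=\big\lceil\max\{|\Omega|,r^n/k\}^{1/2}\big\rceil.
\]
By Proposition \ref{prop.count}, $h\sim\sqrt{r^n/k}$, and thus $t=O(\sqrt k)$. We get a system $X'$ with the same kernel and with $d_0=d_n=h$. Its inner sizes add up to $O(k^{7.5}r^{n/2})$, which is $O(k^{-1.5}r^{k/2})$ because $r^m\ge k^9$.

The kernel of the corner map of $\A^mX'\A^m$ is spanned by the words outside $\Sigma$. The dimension of this system is
\[
2h(1+r+\dots+r^m)+O(k^{-1.5}r^{k/2})\le(1+o(1))\frac2\theta\sqrt{\frac{r^k}k}.
\]

Next put $n'=k-7\ell$. Let $X''$ be given by Lemma \ref{lem.flat} for length $n'$ and $D=(r^{n'}/|\Pi|)^{1/2}$. The kernel of the corner map of $\Pi X''$ is spanned by the words outside $\Pi\A^{n'}$. By Proposition \ref{prop.count}, the dimension of this system is
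\[
O\big(\ell\,(|\Pi|r^{n'})^{1/2}\big)=O(\ell^{3/2}\sigma r^{k/2})=o\big(\sqrt{r^k/k}\,\big).
\]
By Proposition \ref{prop.support}, the corner map of the direct sum of $\A^mX'\A^m$ and $\Pi X''$ is injective on $L_k$.
\end{proof}

\section{Free nilpotent Lie algebras and groups}\label{sec.main}

Putting the two bounds together gives the main result.

\begin{theorem}\label{thm.main}
Let $\F$ be a field of characteristic 0 and let $r,k\ge2$. As $r+k\to\infty$,
\[
\mu(\N_k(r))\sim\frac{2r}{r-1}\sqrt{\frac{r^k}k}\sim2\sqrt{\frac r{r-1}\dim\N_k(r)}.
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm.upper}. For the lower bound we may pass to a subsequence along which either $r\to\infty$, or $r$ is constant and $k\to\infty$. Let $d=\mu(\N_k(r))$. In the first case $\theta\to1$, and Schur's theorem applied to the center gives $N\le d^2/4+1$. In the second case Theorem \ref{thm.lower} gives
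\[
(1-o(1))N\le(\theta^2/4+3/m)\,d^2
\]
for each fixed $m$, and $m$ is arbitrary.
\end{proof}

\begin{cor}
Let $\Gamma$ be the free nilpotent group of rank $r$ and class $k$. The least $d$ for which $\Gamma$ embeds in $\mathrm{GL}_d(\Q)$, in $\mathrm{GL}_d(\Z)$, or in the unitriangular group $\mathrm{UT}_d(\Z)$ is in each case asymptotic to $\frac{2r}{r-1}\sqrt{r^k/k}$ as $r+k\to\infty$.
\end{cor}
\begin{proof}
Take the system of Theorem \ref{thm.upper} over $\Q$ and clear denominators. The matrices $1+E_c$ generate a subgroup of $\mathrm{UT}_d(\Z)$ of class at most $k$. A $k$-fold commutator of these generators equals 1 plus the corresponding Lie monomial in the $E_c$. The center of $\Gamma$ is the degree $k$ part of the free Lie ring, so it maps injectively. Hence so does $\Gamma$.

Conversely, let $\Gamma\subset\mathrm{GL}_d(\Q)$ and let $G$ be the identity component of its Zariski closure. This connected nilpotent group is the direct product, over $\Q$, of a torus and a unipotent group $U$ \cite[Theorem 10.6]{Bo}. The subgroup $\Gamma_0=\Gamma\cap G$ has finite index in $\Gamma$, so its rational Mal'cev Lie algebra is $\N_k(r)$; see \cite[Chapter 6]{Se}. The projection $\Gamma_0\to U(\Q)$ is the identity on $[\Gamma_0,\Gamma_0]$, which contains a subgroup of finite index of the center of $\Gamma$. It therefore induces a representation $\N_k(r)\to\gl(d,\Q)$ that is injective on $L_k$. Now Theorem \ref{thm.main} applies.
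\end{proof}

\begin{remark}
The representations in Theorem \ref{thm.upper} are graded. They extend faithfully to $\langle x\rangle\ltimes\N_k(r)$, where $x$ acts on $V$ by a non-zero scalar. So \eqref{eq.main} holds for this solvable Lie algebra as well.
\end{remark}

\section{Questions}\label{sec.questions}

Our results are asymptotic, and we do not obtain an exact formula for $\mu(\N_k(r))$ when $k\ge3$. Is the minimum always attained by a system of length $k$? If so, which types $(d_0,\dots,d_k)$ carry a faithful system?

The solvable Lie algebras of \cite{CLS} are the extensions $\langle x\rangle\ltimes\N_k(r)$ in which $x$ acts on $V$ by a single Jordan block. Our lower bound applies to them, but the generic matrices of Lemma \ref{lem.compress} need not be compatible with $x$. Does \eqref{eq.main} hold for these algebras?

Finally, we have used the characteristic of $\F$ in the reduction to nilpotent operators and in the analysis of Lie polynomials in \S\ref{sec.upper}. It would be interesting to know the growth of $\mu(\N_k(r))$ over a field of fixed prime characteristic.

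\end{document}
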